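\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\ON}{\textsc{On}\xspace}
\newcommand{\OFF}{\textsc{Off}\xspace}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\MIX}{\textsc{Label-Mix}\xspace}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\begin{document}

\title{Self-Adjusting Bounded-Degree Networks\\ Cannot Be Dynamically Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-adjusting network serves an online sequence of communication requests among $n$ nodes. It pays for the length of each route and for each change of its topology. Constant-competitive algorithms are known when a single source talks to the nodes of a complete binary tree. Avin and Schmid (CCR 2018) asked whether this guarantee, called dynamic optimality, is attainable for networks in general.

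We answer this question in the negative. If an algorithm may maintain any bounded-degree topology and rewire it locally, then its competitive ratio is $\Omega(\log\log n)$. This holds for randomized algorithms, for a single source, and even if the online algorithm has any constant degree and unlimited auxiliary nodes while the optimum has degree three. Dynamic optimality is also impossible if arbitrary links can be changed at a uniform, non-constant price.

When the topology is fixed and adjustments are swaps, we obtain nearly tight bounds. On the complete binary tree with requests between arbitrary pairs, the deterministic ratio is $\Theta(\log n)$ and the randomized ratio is $\Omega(\log n/\log\log n)$, whereas never adjusting is $O(\log n)$-competitive. No other bounded-degree topology admits a constant ratio. Finally, for trees that store their elements at the leaves, we give a randomized $O(\log n/\sqrt{\log\log n})$-competitive algorithm.
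\end{abstract}

\section{Introduction}

Competitive analysis began with a self-adjusting data structure. Sleator and Tarjan~\cite{ST85list} showed that a linked list which moves each requested item to its front pays at most a constant times as much as any strategy that knows all requests in advance. The worst-case ratio of the two costs is the \emph{competitive ratio}, and a structure with a constant ratio is called \emph{dynamically optimal}.

\runin{Self-adjusting networks}
Reconfigurable datacenter networks raise the same question for graphs. A request is now a pair of nodes, and its cost is their distance in the current network. The network can be changed, at a cost, as long as every node keeps a bounded number of links. Avin and Schmid~\cite{AS18} formalized this setting. They called a dynamically optimal network the ``holy grail'' of the area and left its existence open.

\runin{Ways to adjust}
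The question depends on the price of an adjustment, and we treat three prices. With \emph{local rewiring}, a new link costs the current distance between its endpoints, so that a tree rotation has constant cost. With \emph{uniform link costs}, every link change costs the same amount $\alpha$, as in models of optical switches~\cite{BFMS20}. With \emph{swaps}, the topology is fixed, and the occupants of two adjacent nodes trade places at unit cost. A static balanced tree is $O(\log n)$-competitive in all three cases.

\subsection{Previous results}

Avin, Mondal and Schmid~\cite{AMS20} studied swaps on a complete binary tree when all requests come from one source attached to the root, and they gave constant-competitive algorithms. Avin et al.~\cite{rotor} lowered the ratio to $12$ with the deterministic algorithm \textsc{Rotor-Push}. Such trees are meant as building blocks of networks with many sources.

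For many sources, the known guarantees are weaker. SplayNet~\cite{splaynet} has a cost bounded by the entropies of sources and destinations. ReNets~\cite{renets} compete with the best \emph{static} network on sparse demands. Constant ratios are known for swaps on a star~\cite{star}, which has unbounded degree and diameter two.

On the negative side, swaps on a line have ratio $\Omega(\log n)$~\cite{ILU,linear}. This bound is logarithmic in the diameter of one particular topology. It left open whether a network of small diameter, or one that is free to choose its shape, can do better.

\subsection{Our contribution}

We show that bounded-degree networks cannot be dynamically optimal under local rewiring, under swaps, or under any non-constant uniform link cost. Table~\ref{tab} lists the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\textbf{Adjustment} & \textbf{Topology} & \textbf{Competitive ratio} & \\
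\hline\hline
local rewiring & free & $\Omega(\log\log n)$ & Thm.~\ref{thm:local}\\
link cost $\alpha\ge\log n$ & free & $\Omega(\log\log n/\log\log\log n)$ & Thm.~\ref{thm:uniform}\\
\hline
swaps & binary tree, source at root & $O(1)$ & \cite{AMS20,rotor}\\
swaps & binary tree & $\Omega(\log n/\log\log n)$ & Thm.~\ref{thm:tree}\\
swaps & binary tree & $\Theta(\log n)$ (deterministic) & Thm.~\ref{thm:det}\\
swaps & shuffle-exchange graph & $\Theta(\log n)$ & Thm.~\ref{thm:hosts}\\
swaps & any fixed graph & $\Omega(\log\log n)$ & Thm.~\ref{thm:hosts}\\
leaf exchanges & binary tree & $O(\log n/\sqrt{\log\log n})$ & Thm.~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{Bounds for constant degree. Unless marked otherwise, they concern randomized algorithms.}
\label{tab}
\end{table}

The main result is the bound for local rewiring. Its difficulty is that the online algorithm designs the very metric in which it is charged, so it can shortcut any fixed hard instance. We let the offline algorithm keep a network that contains a huge number of hypercubes with long edges. No bounded-degree network can shortcut more than a fraction of them. A random one is therefore intact in the online network, and inside it the online algorithm has to solve a Steiner tree problem. The argument works for every degree bound $\Delta$ and gives a dichotomy: a constant ratio is possible exactly when $\Delta=n^{\Omega(1)}$, that is, when a static network already has constant diameter.

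For swaps, we reveal the dimensions of a hidden hypercube one at a time. Each new dimension costs the online algorithm $\Omega(\log n)$ per element, while an offline algorithm on the binary tree needs only $O(\log\log n)$. So in the model of~\cite{AMS20,rotor}, allowing arbitrary pairs raises the ratio from a constant to nearly the diameter.

\subsection{Related work}

For binary search trees, dynamic optimality was conjectured in~\cite{ST85splay}. A ratio of $O(\log\log n)$ is attainable~\cite{tango}, and splay trees were recently shown to come close to it~\cite{splay26}. Our results do not bear on that conjecture. Dynamic optimality has been refuted for tournament heaps with several fingers~\cite{MPWZ19}. Shiran~\cite{Shiran} gives deterministic lower bounds for search trees that can be rebuilt entirely at a flat price.

We use several known ideas. Revealing a path by successive midpoints is the Steiner tree lower bound of Imase and Waxman~\cite{IW91}. Section~\ref{sec:uniform} adapts the facility location lower bound of Fotakis~\cite{Fotakis}. Merging groups of doubling size appears in lower bounds for lines and for graph partitioning~\cite{ILU,HNRS21}, and averaging over shifted static solutions appears in~\cite{ABLPS20}. Our offline schedules follow the tape simulation of Hennie and Stearns~\cite{HS66} and the hypercube emulation of Stone~\cite{Stone}. Section~\ref{sec:upper} builds on repeated averaging, with entropy as the measure of progress (see~\cite{CDSZ22}), and on correlated rounding~\cite{KT02}. All proofs below are self-contained.

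\section{Preliminaries}

Logarithms are binary unless a base is shown, and all hidden constants are absolute.

\runin{Rewiring}
A \emph{network} is a graph on a set $V$ of $n$ nodes, initially connected. A request is a pair of distinct nodes, and serving it costs their distance. Initially, and whenever a request is served, the maximum degree must be at most $\Delta$. Under \emph{local rewiring}, inserting a link costs the current distance between its endpoints and deleting a link costs $1$. Under \emph{uniform link costs}, both operations cost $\alpha\ge1$.

In these two models we let the offline algorithm have a smaller degree bound $\Delta_0$, where $3\le\Delta_0\le\Delta$, and we write
\[
\gamma=\log\Delta_0/\log\Delta .
\]
Our lower bounds remain valid if the online algorithm deletes links for free and has any number of auxiliary nodes of degree at most $\Delta$.

\runin{Swaps}
Here a connected \emph{host} graph with $n$ nodes is fixed, and each node holds one of $n$ \emph{elements}. A request is a pair of distinct elements and costs the distance between their nodes. A swap exchanges the elements of two adjacent nodes at cost $1$. Two elements at distance $\ell$ can be exchanged by $2\ell-1$ swaps that leave all others in place.

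\runin{Competitive ratio}
An online algorithm \ON is $\rho$-competitive if $\E[\ON(\sigma)]\le\rho\cdot\OPT(\sigma)+\beta$ for every request sequence $\sigma$, where $\beta$ does not depend on $\sigma$. We allow \ON to adjust \emph{after} seeing a request and before serving it. This only strengthens lower bounds, and it rules out those that merely exploit an unforeseen next request.

\runin{Phases}
Our randomized lower bounds concatenate independent random \emph{phases}. The cost of a phase, or of a part of it, covers everything after the service of the preceding request, up to the service of its own last request.

\begin{observation}\label{obs:yao}
Suppose that every deterministic online algorithm pays at least $a$ per phase in expectation, whatever the history. Suppose also that an offline algorithm \OFF pays at most $b$ per phase after a one-time setup. Then no randomized algorithm has a ratio below $a/b$.
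\end{observation}

Indeed, fix the random bits of the algorithm, average over them, and let the number of phases grow. We also use the following bound on the size of balls.

\begin{observation}\label{obs:ball}
In a graph of maximum degree $\Delta\ge2$, for every integer $\ell\ge0$, at most $\Delta^\ell$ nodes are at distance less than $\ell$ from a given node.
\end{observation}

\section{Local Rewiring}\label{sec:local}

Let $k$ be a power of four, and set
\[
\lambda=2k+1,\qquad q=\Delta^{2\lambda}+1 .
\]
We take the largest $k$ with $5kq^k\le n$, so $k=\Theta(\sqrt{\log_\Delta n})$. We may assume that $k$ exceeds any fixed constant, since otherwise the bound we aim for is trivial.

\subsection{Requests and Offline Cost}

A \emph{point} is a string of length $k$ over an alphabet of $q$ letters. We identify the points with $q^k$ nodes of $V$ and fix another node $s$ as the source. A \emph{line} is a set of $q$ points that agree outside one coordinate.

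\runin{A phase}
For each $i\in[k]$, independently choose a uniformly random pair of distinct letters $(a_i,a'_i)$. For $S\subseteq[k]$, let $x_S$ be the point whose $i$-th letter is $a'_i$ if $i\in S$ and $a_i$ otherwise. These $2^k$ points form the \emph{cube} of the phase.

Independently, order $[k]$ uniformly at random. Let $S_j$ be the set of the first $j$ indices and let $t_j=x_{S_j}$, for $0\le j\le k$. Consecutive points $t_{j-1},t_j$ lie on a common line.

The phase first requests $\{s,t_0\}$ and $\{s,t_k\}$. It continues with \emph{levels} $r=k/2,k/4,\dots,1$. Level $r$ requests $\{s,t_j\}$ for all odd multiples $j$ of $r$.

\begin{lemma}\label{lem:off}
An offline algorithm of degree $\Delta_0$ pays $O(\lambda k/\gamma)$ per phase.
\end{lemma}

\begin{proof}
Let $d=\Delta_0-1$. By a tree with $j$ leaves we mean a rooted tree of depth at most $\lceil\log_d j\rceil$ in which each inner node has between $2$ and $d$ children. It has fewer than $2j$ nodes, and its root can take one more link.

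In the setup, \OFF makes every point the root of a tree with $k$ leaves, one for each line through it. It gives every line a tree with $q$ leaves, one for each point on it. For each incidence of a point and a line, it links the two corresponding leaves. It makes $s$ the root of a tree with leaves $y_0,\dots,y_k$ and links $s$ to the root of one line tree. This takes at most $5kq^k$ nodes. The remaining nodes form a path attached to the root of another line tree.

Two points on a common line are now at distance $O(\log_d q)=O(\lambda/\gamma)$. Hence every point is at distance $O(\lambda k/\gamma)$ from $s$.

At the start of a phase, \OFF inserts the links $\{y_j,t_j\}$ for $j=0,1,\dots,k$, in this order. The first costs $O(\lambda k/\gamma)$. Each later one costs $O(\lambda/\gamma)$, because of the route $y_j\to y_{j-1}\to t_{j-1}\to t_j$. Each of the $k+1$ requests then costs $O(\log k)$. Finally \OFF deletes the new links. The points $t_j$ are distinct, so no degree exceeds $\Delta_0$.
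\end{proof}

\subsection{Online Cost}

Fix a deterministic algorithm \ON and the history before a phase. Let $H$ be the network in which \ON served the preceding request, or the initial network. It has maximum degree at most $\Delta$ and does not depend on the random choices of the phase. We call the cube \emph{spread} if
\[
\dist_H(x_S,x_T)\ \ge\ \lambda\cdot|S\triangle T|\qquad\text{for all }S,T\subseteq[k].
\]

\begin{lemma}\label{lem:spread}
The cube is spread with probability at least $1/2$.
\end{lemma}

\begin{proof}
Fix $S\ne T$ and let $h=|S\triangle T|$. Given $x_S$, the point $x_T$ is uniform among $(q-1)^h=\Delta^{2\lambda h}$ points. By Observation~\ref{obs:ball}, it is at distance less than $\lambda h$ from $x_S$ with probability at most $\Delta^{-\lambda h}\le2^{-\lambda}=4^{-k}/2$. There are fewer than $4^k$ pairs $S,T$.
\end{proof}

\runin{Marking}
\ON keeps changing its network during the phase, but we can account for all its work inside $H$. Call a link \emph{old} if it has been present since $H$. Whenever \ON inserts a link or serves a request, it pays the length of a shortest path in its current network. We then \emph{mark} the old links of that path. Marks are placed in $H$ and are never removed. The number of links newly marked in any period is at most the cost of \ON in that period.

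\begin{lemma}\label{lem:mark}
Once a link $\{u,v\}$ is inserted or a request $\{u,v\}$ is served in the phase, $u$ and $v$ are connected by marked links of $H$.
\end{lemma}

\begin{proof}
We use induction over time. Each link on the path that \ON pays for is either old, and hence marked now, or it was inserted earlier in the phase. In the second case its endpoints are already connected by marked links.
\end{proof}

We call a level \emph{expensive} if it costs \ON at least $\lambda k/8$, or if \ON has paid at least $\lambda k^2$ in the phase before the level.

\begin{lemma}\label{lem:level}
Fix a spread cube. Every level $r\ge\sqrt k$ is expensive with probability at least $1/2$.
\end{lemma}

\begin{proof}
Condition on the requests before level $r$, and assume that \ON has paid less than $\lambda k^2$ for them in this phase. Let $Z$ consist of $s$ and the endpoints of the links marked so far. Then $Z$ is fixed and $|Z|\le2\lambda k^2+1$. Say that two nodes are \emph{close} if their distance in $H$ is less than $\lambda r/4$.

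Fix $z\in Z$ and an odd multiple $j$ of $r$. The sets $S_{j-r}$ and $S_{j+r}$ are determined. The set $S_j$ is obtained from $S_{j-r}$ by adding a uniformly random half of the $2r$ indices in $S_{j+r}\setminus S_{j-r}$. If two outcomes $S,T$ both give points close to $z$, then $\dist_H(x_S,x_T)<\lambda r/2$. Since the cube is spread, this forces $|S\triangle T|<r/2$. Therefore
\[
\Pr[t_j\text{ is close to }z]\ \le\ \binom{2r}{r}^{-1}\sum_{i\le r/2}\binom{2r}{i}\ \le\ (2r+1)\,4^{-r}\,2^{5r/3}=(2r+1)\,2^{-r/3},
\]
where we used that the binary entropy of $1/4$ is below $5/6$. The probability that some point of the level is close to some node of $Z$ is thus at most $k\,(2\lambda k^2+1)(k+1)\,2^{-\sqrt k/3}$, which is below $1/2$ for large $k$.

Suppose that this does not happen. By Lemma~\ref{lem:mark}, after the level each of its $k/(2r)$ points $t_j$ is joined to $s$ by a simple path of marked links. As $s\in Z$, this path has at least $\lambda r/4$ links. Each of its first $\lambda r/4$ links has an endpoint close to $t_j$, so it was unmarked before the level. Different points of the level are at distance at least $2\lambda r$ in $H$, so these initial segments are disjoint. The level therefore costs at least $\frac{k}{2r}\cdot\frac{\lambda r}{4}=\lambda k/8$.
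\end{proof}

\subsubsection*{Main Result}

\begin{theorem}\label{thm:local}
Under local rewiring, every randomized online algorithm has competitive ratio $\Omega(\gamma\log\log_\Delta n)$, even if all requests share one source. In particular, the ratio is $\Omega(\log\log n)$ for every constant $\Delta$, even against an optimum of degree three.
\end{theorem}

\begin{proof}
A phase costs at least $\lambda k/8$ times the number of its expensive levels. This is clear if its cost is below $\lambda k^2$, and otherwise it holds because there are only $\log k$ levels. There are $(\log k)/2$ levels with $r\ge\sqrt k$. By Lemmas~\ref{lem:spread} and~\ref{lem:level}, the expected cost of a phase is at least $\lambda k\log k/64$. Lemma~\ref{lem:off} and Observation~\ref{obs:yao} give the ratio $\Omega(\gamma\log k)$.
\end{proof}

A static balanced tree is $O(\log_\Delta n)$-competitive, as every request costs \OPT at least $1$. So for $\Delta_0=\Delta<n$, dynamic optimality is possible if and only if $\log_\Delta n=O(1)$.

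\section{Uniform Link Costs}\label{sec:uniform}

When a long link is as cheap as a short one, building it step by step saves nothing. The obstacle is now to decide where to put it.

\begin{theorem}\label{thm:uniform}
Let $M=\min\{\alpha,\log_{\Delta_0}n\}$. Under uniform link costs, every randomized online algorithm has competitive ratio $\Omega(\gamma\log M/\log\log M)$ as $M$ grows, even if all requests share one source.
\end{theorem}

\begin{proof}
Let $L\ge2$ be the largest integer with $L^L\le M-1$, so $L=\Theta(\log M/\log\log M)$. Set $r_i=L^{L-i}$ for $0\le i\le L$, and $d=\Delta_0-1$. \OFF keeps a complete $d$-ary tree $T_0$ of height $r_0$, whose root is linked to the source $s$. This takes at most $2d^{r_0}\le n$ nodes. The other nodes form a path attached to $s$.

A phase has stages $i=1,\dots,L$. In stage $i$ we choose a uniformly random subtree $T_i$ of height $r_i$ in $T_{i-1}$. We let $v_i$ be its leftmost leaf and request $\{s,v_i\}$ exactly $\lceil\alpha/r_{i-1}\rceil\le2\alpha/r_{i-1}$ times.

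\OFF holds the link $\{s,v_L\}$ for the duration of the phase. Since $v_i$ and $v_L$ both lie in $T_i$, a request of stage $i$ costs it at most $2r_i+1\le3r_i$. The phase costs at most $2\alpha+L\cdot6\alpha/L=8\alpha$.

Given the history, $v_i$ is uniform among $N\ge d^{\,r_{i-1}/2}$ nodes. Consider the network in which \ON served the last request before stage $i$. By Observation~\ref{obs:ball}, with probability at least $1/2$ the distance from $s$ to $v_i$ in it is at least
\[
\max\{1,\lfloor\log_\Delta(N/2)\rfloor\}\ \ge\ \tfrac13\log_\Delta N\ \ge\ \gamma\,r_{i-1}/12 .
\]
In that case \ON either inserts a link in the stage or pays at least this distance for every request. Either way it pays at least $\gamma\alpha/12$. Its expected cost per phase is at least $L\gamma\alpha/24$, and Observation~\ref{obs:yao} applies.
\end{proof}

Conversely, the ratio $O(M)$ is achieved either by a static tree or by linking each requested pair temporarily. For $\Delta_0=\Delta$, these two trivial strategies thus cover all cases in which a constant ratio exists.

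\section{Swaps}\label{sec:swaps}

\subsection{Hidden Hypercubes}

Fix $m=2^D\le n$ elements and name them by the vectors of $\mathbb F_2^D$. A phase chooses a uniformly random ordered basis $e_1,\dots,e_D$ and consists of $r\le D$ \emph{rounds}. Round $i$ requests each of the $m/2$ disjoint pairs $\{x,x+e_i\}$ once.

\begin{lemma}\label{lem:round}
Suppose that every set of $m-2^{i-1}$ host nodes has average distance at least $A$ from every host node. Then round $i$ costs every online algorithm at least $mA/4$ in expectation. In particular, on a host of maximum degree three, each round costs $\Omega(mD)$.
\end{lemma}

\begin{proof}
Given the history, $e_i$ is uniform outside a subspace of size $2^{i-1}$. So the partner of each element is uniform among $m-2^{i-1}$ elements. At the start of the round, the distances of the requested pairs therefore sum to at least $mA/2$ in expectation.

The initial distance of a pair is at most its service cost plus the number of swaps in the round that move one of its elements. A swap affects at most two pairs, so the round costs at least half the sum.

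For degree three, note that $m-2^{i-1}\ge m/2$. By Observation~\ref{obs:ball}, we may take $A=\lfloor\log_3(m/4)\rfloor/2$.
\end{proof}

\subsection{Complete Binary Trees}

Let the host be the complete binary tree of height $D$, with $n=2^{D+1}-1$ nodes and $m$ leaves. Let $r$ be the largest power of two not exceeding $D$.

\begin{lemma}\label{lem:hs}
An offline algorithm pays $O(mD\log D)$ per phase.
\end{lemma}

\begin{proof}
\OFF keeps the $m$ elements at the leaves. Address the leaves by bit strings $(c_1,\dots,c_D)$, so that a subtree of height $h$ is given by fixing $c_{h+1},\dots,c_D$. \OFF maintains a list $(f_1,\dots,f_D)$ of the basis vectors and stores the element $\sum_j c_jf_j$ at leaf $(c_1,\dots,c_D)$.

Reordering the first $h$ entries of the list permutes the elements within each subtree of height $h$. This takes fewer than $m$ exchanges at distance at most $2h$, hence at most $4hm$ swaps. In the same way, \OFF starts the phase by establishing the list $(e_1,\dots,e_D)$ with at most $4Dm$ swaps.

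Suppose that $h$ is a power of two and that the first $h$ entries are the vectors of the next $h$ rounds, in order. We serve these rounds without touching later entries. If $h=1$, every requested pair occupies two sibling leaves, and the round costs $C(1)=m$. If $h>1$, we serve $h/2$ rounds recursively, exchange the two halves of the first $h$ entries, and recurse again. Thus $C(h)\le2C(h/2)+4hm$, which gives $C(r)\le mr(1+4\log r)$.
\end{proof}

\begin{theorem}\label{thm:tree}
On the complete binary tree, every randomized online algorithm has competitive ratio $\Omega(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:round}, the $r>D/2$ rounds of a phase cost an online algorithm $\Omega(mD^2)$. Now apply Lemma~\ref{lem:hs} and Observation~\ref{obs:yao}.
\end{proof}

Deterministic algorithms cannot improve on the trivial ratio at all. They fail even the weaker benchmark of static optimality~\cite{AS18}.

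\begin{theorem}\label{thm:det}
On the complete binary tree, every deterministic online algorithm has competitive ratio $\Omega(\log n)$, even against the best static placement.
\end{theorem}

\begin{proof}
Let $w=2^{\lfloor D/2\rfloor}\ge4$, and identify $w^2$ elements with the vertices of the $w\times w$ torus.

We first show that every placement has a torus edge of length $\Omega(D)$. Take a lowest node whose subtree holds more than $w^2/2$ torus elements. The subtree of one of its children holds a set $U$ of them with $w^2/4\le|U|\le w^2/2$. At least $w/4$ elements of $U$ have a torus neighbor outside $U$:
\begin{itemize}
\item If no row lies inside $U$, each of the at least $w/4$ rows meeting $U$ contains one.
\item If every row meets $U$, each of the at least $w/2$ rows not inside $U$ contains one.
\item Otherwise, every column contains one.
\end{itemize}
One of these elements is at least $\log(w/4)$ levels below the child, and its neighbor lies outside the child's subtree.

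The adversary always requests such an edge. A swap shortens it by at most one, so each request costs \ON at least $\log(w/4)$.

For the static placement, shift the torus by a uniformly random vector. Store each element at the leaf obtained by interleaving the bits of its two coordinates. Elements in a common aligned square of side $2^i$ are then at distance at most $4i$. A fixed edge joins two different squares of side $2^i$ with probability at most $2^{-i}$, so its expected length is at most $4\sum_{i\ge0}2^{-i}=8$. Hence some shift costs at most $8$ per request on average.
\end{proof}

\subsection{Other Hosts}

The \emph{shuffle-exchange graph} has node set $\{0,1\}^D$. Each string is linked to its cyclic shift and to the string with the first bit flipped. The graph has maximum degree three and diameter at most $2D$.

\begin{theorem}\label{thm:hosts}
On the shuffle-exchange graph, the optimal randomized ratio is $\Theta(\log n)$. On every connected host of maximum degree $\Delta$, it is $\Omega(\log\log_\Delta n)$.
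\end{theorem}

\begin{proof}
On the shuffle-exchange graph, take $m=n$ and $r=D$. At cost $O(mD)$, \OFF stores each element $\sum_jc_je_j$ at node $(c_1,\dots,c_D)$. After every round it moves all elements one step along the cycles of the shift, using fewer than $m$ swaps. Every requested pair is then adjacent. So a phase costs \OFF $O(mD)$, and by Lemma~\ref{lem:round} it costs \ON $\Omega(mD^2)$. The diameter gives the upper bound.

Now take any host, and let $m$ be the largest power of two not exceeding $n$. For a node $c$, let $W(c)$ be the sum of the distances from $c$ to its $m$ nearest nodes, itself included. Let $c^*$ minimize $W$, and set $A=W(c^*)/m\le m$. We may assume that $\log_\Delta n$ is large, and then $A=\Omega(\log_\Delta n)$ by Observation~\ref{obs:ball}. We use $r=\lfloor(\log A)/2\rfloor-2$ rounds, so that $2^r\le\sqrt A/4$.

\emph{Online cost.} Every integer from $0$ to the largest term of $W(c)$ occurs as a term, so the largest term is at most $\sqrt{2W(c)}$. Dropping $2^r$ terms loses at most $\sqrt{2A\,W(c)}/4\le W(c)/2$. Hence Lemma~\ref{lem:round} applies with $A/2$, and a phase costs at least $rmA/8$.

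\emph{Offline cost.} \OFF uses the $m$ nodes nearest to $c^*$, which form a subtree of a breadth-first tree. List them in preorder. The distances between consecutive nodes sum to at most $2m$. In each phase, \OFF puts every coset of the span of $e_1,\dots,e_r$ on $2^r$ consecutive nodes. Any permutation of the $m$ nodes is a product of exchanges with $c^*$ in which each other node takes part at most twice, so this costs at most $4mA$. Each round then costs at most $2^{r-1}\cdot2m$, and all rounds together cost at most $r2^rm\le mA$.

By Observation~\ref{obs:yao}, the ratio is at least $r/40$.
\end{proof}

\section{A Randomized Algorithm for Elements at the Leaves}\label{sec:upper}

In a datacenter tree, the inner nodes are switches and hold no elements. So let $n=2^D$ elements occupy the leaves of a complete binary tree, and let an exchange of two elements cost their distance. Theorems~\ref{thm:tree} and~\ref{thm:det} carry over: their offline solutions use only leaves, and an exchange of cost $\ell$ moves two elements by $\ell$ each. We show that in this model a power of $\log\log n$ does belong in the denominator of Theorem~\ref{thm:tree}. We assume that $D$ is large.

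\subsection{The Algorithm}

The algorithm \MIX gives each element a label and keeps equally labeled elements close together. At the start it draws $h\in\{1,\dots,\lfloor\sqrt D\rfloor\}$ with probability $1/(h\Lambda)$, where $\Lambda=\Theta(\log D)$ is the normalizing harmonic sum. It sets $k=2^h$ and $\theta=1/(16k)$.

\runin{Masses}
Each element $u$ holds a mass $a_u(w)\ge0$ of each label $w$. The first $\theta$ units of it are \emph{frozen}. The rest, $p_u(w)=\max\{a_u(w)-\theta,0\}$, is \emph{liquid}. An element \emph{creates} a label by taking mass $1+\theta$ of a new one. Initially, every element creates a label. After serving a request $\{u,v\}$, the algorithm does the following.
\begin{enumerate}
\item For each label, the element with more mass passes liquid mass to the other, until their masses are equal or the donor has no liquid mass left.
\item Each of $u,v$ whose total frozen mass is at least $32$ is \emph{flushed}: all its masses become $0$.
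\item Each of $u,v$ whose total liquid mass is below $1$ creates a label.
\end{enumerate}
After step 1 we have $p_u=p_v$, and the total liquid mass has not grown. So between requests, every element has liquid mass in $[1,2)$ and total mass at most $35$. A label has total mass at most $1+\theta$, so at most $16k+1$ elements hold liquid mass of it.

\runin{Labels}
For each label $w$, fix an independent Poisson process of unit intensity on $[0,\infty)^2$. Element $u$ considers the points $(x,y)$ of the process of $w$ with $x\le p_u(w)$, over all $w$. It adopts the label of the point with the smallest $y$.

Two vectors $p,p'$ give different labels only if the lowest point in the union of their regions lies in the symmetric difference. If both have sum at least $1$, this has probability at most $\|p-p'\|_1$.

\runin{Placement}
The algorithm declares $\lceil n/D\rceil$ uniformly random elements to be \emph{fillers}. A \emph{group} is the set of non-fillers with a given label, and it has at most $17k$ members. Let $B$ be the smallest power of two with $B\ge68kD$. A \emph{bin} is a subtree with $B$ leaves, and its \emph{load} is its number of non-fillers.

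Every group stays inside one bin, and after an initial rearrangement every bin contains a filler. A non-filler that joins a group in another bin is exchanged with a filler there. If that bin has no filler left, one of its groups is exchanged with fillers of the least loaded bin.

\begin{observation}\label{obs:bins}
Up to an additive constant depending on $n$, the placement costs $O(D)$ per label change.
\end{observation}

To see this, sum over all bins the load in excess of $B-B/(2D)$. A label change raises the sum by at most one. A group has at most $B/(4D)$ members, and the least loaded bin has load at most $B-B/D$. So moving a group out of a full bin lowers the sum by the size of the group.

\subsection{Analysis}

A \emph{cluster} is a subtree of height $h$ in the tree of \OPT. It holds $k$ elements. Let $Q_h$ be the number of requests that \OPT serves between different clusters, plus the number of times an element changes its cluster. A request or exchange at distance $2j$ counts only for $h<j$, and at most twice for each such $h$. Hence
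\begin{equation}\label{eq:Q}
\textstyle\sum_hQ_h\le\OPT,\qquad\text{and so}\qquad\E[h\,Q_h]\le\OPT/\Lambda .
\end{equation}

\begin{lemma}\label{lem:labels}
The number $L$ of created labels and the number $X$ of flushes are $O(Q_h+n)$.
\end{lemma}

\begin{proof}
Let $F$ be the total mass that turns from liquid to frozen. Accounting for frozen and for liquid mass gives
\begin{equation}\label{eq:mass}
32X\le F+\theta L,\qquad L\le2n+F+2X .
\end{equation}

The \emph{home} of a label is the cluster in which it is created. Its \emph{loss} is the total amount of its liquid mass that has left the home, or has frozen or been flushed inside it. The label is \emph{healthy} while its loss is at most $1/2$. A healthy label has liquid mass at least $1/2$ at home, so a cluster is home to at most $4k$ healthy labels.

Let $Y$ be the sum of all losses incurred during requests and exchanges at whose start the label concerned is healthy. The mass of a label that ever freezes is at most its loss, and also at most $1$. Distinguishing whether the label stays healthy, we get $F\le2Y$.

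Mass leaving a home contributes at most $4Q_h$ to $Y$, and flushed mass contributes at most $2X$. It remains to bound the mass of a healthy label $w$ that freezes at an element $u$ in its home. Charge it to the latest of three events: the creation of $w$, the arrival of $u$ in the home, and a flush of $u$. A pair $(u,w)$ charges at most $\theta$ to one event. A creation is charged by at most $k$ elements, and an arrival or flush is charged by at most $4k$ labels. The total is at most $\theta\,(kL+4k(Q_h+X))=L/16+(Q_h+X)/4$.

Altogether $F\le9Q_h+5X+L/8$. Substituting in~\eqref{eq:mass} gives $X\le Q_h/3+L/108$ and $L\le2n+9Q_h+7X+L/8$. The lemma follows.
\end{proof}

Let $\delta_t$ be the total mass passed in step 1 after request $t$.

\begin{lemma}\label{lem:entropy}
$\sum_t\delta_t^2=O(h\,(Q_h+n))$.
\end{lemma}

\begin{proof}
Let $\varphi(a)=a\ln(4/(a+\theta))$ and $\Phi=\sum_{u,w}\varphi(a_u(w))$. On $[0,1+\theta]$ we have $0\le\varphi(a)\le O(h)\cdot a$ and $-\varphi''(a)\ge1/(a+\theta)$. So $0\le\Phi\le O(hn)$, a flush lowers $\Phi$ by $O(h)$, and a creation does not lower it.

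Consider a label with masses $a>b$ at the two requested elements, of which an amount $\delta>0$ is passed. Then $a-b\ge2\delta$ and $a>\theta$, so $\Phi$ grows by
\[
\int_0^\delta\bigl(\varphi'(b+x)-\varphi'(a-x)\bigr)\,dx\ \ge\ \int_0^\delta\frac{a-b-2x}{2a}\,dx\ \ge\ \frac{\delta^2}{2a}.
\]
The values $a$ of all labels sum to at most $70$. By the Cauchy--Schwarz inequality, step 1 raises $\Phi$ by at least $\delta_t^2/140$. Now apply Lemma~\ref{lem:labels}.
\end{proof}

\begin{theorem}\label{thm:upper}
\MIX is $O(\log n/\sqrt{\log\log n})$-competitive.
\end{theorem}

\begin{proof}
A request within a group costs $O(\log B)=O(\sqrt D)$. A request involves a filler with probability $O(1/D)$, which adds $O(1)$ to its expected cost. The remaining costs are $O(D)$ for each request between different labels and, by Observation~\ref{obs:bins}, for each label change. Let $R$ be the number of these events.

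Fix $h$. When request $t=\{u,v\}$ arrives, $\|p_u-p_v\|_1\le2\delta_t$. Unless a flush or a creation follows, the request changes each of $p_u,p_v$ by at most $\delta_t$. By Lemmas~\ref{lem:labels} and~\ref{lem:entropy},
\[
\E[R\mid h]=O\Bigl(L+X+\sum_t\delta_t\Bigr)=O\Bigl(Q_h+n+\sqrt{|\sigma|\,h\,(Q_h+n)}\Bigr).
\]
We have $|\sigma|\le\OPT$ and $\sqrt{|\sigma|hn}\le|\sigma|/D+hnD$. Averaging over $h$ with~\eqref{eq:Q} and Jensen's inequality gives $\E[R]=O(\OPT/\sqrt\Lambda+nD^2)$. The expected cost is thus $O(D/\sqrt{\log D})\cdot\OPT$ plus a constant depending only on $n$.
\end{proof}

\section{Future Work}

We have not determined the optimal ratio in the two rewiring models. For local rewiring with constant degree, it lies between $\Omega(\log\log n)$ and $O(\log n)$. The offline network of Section~\ref{sec:local} is far from a tree, so dynamic optimality remains possible against optima that are restricted to trees with rotations. For swaps on the complete binary tree, it is open whether randomization yields a ratio of $o(\log n)$ when the inner nodes hold elements too.

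\end{document}
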